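\documentclass[11pt]{amsart}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\eps}{\varepsilon}
\newcommand{\hp}{\hat p}
\newcommand{\cK}{\mathcal K}
\newcommand{\cT}{\mathcal T}
\newcommand{\cG}{\mathcal G}
\newcommand{\exc}{\operatorname{exc}}
\newcommand{\comp}{\operatorname{comp}}
\newcommand{\preg}{p_{\mathrm{reg}}}
\newcommand{\TV}{\mathrm{TV}}

\title[Cutoff for random-cluster dynamics]{Subcritical percolation and cutoff for
random-cluster dynamics on sparse random graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
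We consider the Glauber dynamics of the random-cluster model with $q\ge1$ on a
random graph with prescribed degrees and $m$ edges. Assuming $2+\delta$ moments
for the degrees, we prove that the continuous-time chain has cutoff at
$\frac12\log m$, with a window of constant order, throughout the uniqueness regime
of the limiting Galton--Watson tree. This covers sparse Erd\H{o}s--R\'enyi graphs
and all power laws with exponent above three. For $q>2$ and irregular branching,
that regime is strictly larger than the one predicted from regular trees. This
disproves a conjecture of Blanca and Gheissari on where the dynamics slows down on
Erd\H{o}s--R\'enyi graphs. The proof covers the chain by an auxiliary subcritical
percolation and a small set of additional edges. Such a union has few cycles, and
a drift identity shows that few cycles produce few additional edges.
\end{abstract}

\maketitle

\section{Introduction}

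The random-cluster model is a dependent bond percolation with edge parameter $p$
and cluster weight $q$. For integer $q$, colouring its clusters independently
produces the ferromagnetic Potts model. Its Glauber dynamics, also called the FK
dynamics, is a standard way to sample both models. It is particularly useful on
heterogeneous networks, where single-spin dynamics can need time exponential in
the largest degree even at high temperature \cite{BG23}.

The reference results for sparse random graphs are due to Blanca and Gheissari.
They proved mixing in $\Theta(n\log n)$ steps on random regular graphs throughout
tree uniqueness \cite{BG21}. They then treated prescribed degrees with mean
branching number $\nu$, for $p$ below an explicit value $\preg(q,\nu)$ obtained
by inserting $\nu$ into the formula for regular trees \cite{BG23}. For the
Erd\H{o}s--R\'enyi graph $G(n,\gamma/n)$, they conjectured that this value is
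sharp: the chain should slow down at $\preg(q,\gamma)$ and, when $q>2$, on an
interval above it \cite[paragraph after Corollary 1.2]{BG23}.

Three questions remain after that work. The first is whether the conjectured
threshold is correct. The second concerns heavy tails. The theorem of \cite{BG23}
needs a degree moment of unspecified order, chosen after $p$ and $q$, so it does
not apply to any given power law. The third is whether the chain has cutoff, and
at what time. The method of \cite{BG23} works in balls of radius almost
$\frac12\log_\nu n$ and needs uniform control of their volume, which hubs destroy.

We use only balls of bounded radius, and then count cycles globally. An edge is
resampled with the smaller probability $\hp=p/(p+q(1-p))$ unless it would close a
cycle. The current configuration is therefore contained in an independent
percolation with parameter just above $\hp$, together with the set $Z$ of edges
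that were recently updated while able to close a cycle. The set $Z$ depends on
the percolation in a complicated way, so we treat it as arbitrary. In the
subcritical regime, adding any small set $Z$ creates only a small multiple of
$|Z|$ independent cycles, apart from a few short ones. In the other direction,
the expected size of $Z$ is at most a constant times the number of cycles
slightly earlier. The two bounds combine into a contraction.

\subsection{Informal description of the results}
The first theorem locates the mixing time at $\frac12\log m+O(1)$, where $m$ is
the number of edges. It holds for all $q\ge1$ and all $p$ below the wired
uniqueness threshold $p_u$ of the actual local limit, under $2+\delta$ moments.
The second theorem shows that $p_u>\preg$ whenever $q>2$ and the supercritical
offspring law is not constant. In particular, the conjectured slowdown at $\preg$
does not occur on $G(n,\gamma/n)$ for any $q>2$ and $\gamma>1$.

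\medskip
\paragraph{\bf Organization of the paper.}
The chain, the graphs and the thresholds are introduced in
Section~\ref{sec:model}, and the theorems follow in Section~\ref{sec:results}.
Section~\ref{sec:discussion} compares them with earlier work and lists what they
leave open. Section~\ref{sec:proofs} contains all proofs.

\section{Model and notation}\label{sec:model}

Fix $p\in(0,1)$ and $q\ge1$, and put
\[
 w=\frac p{1-p},\qquad \hp=\frac{w}{w+q}\le p .
\]
Let $G=(V,E)$ be a finite graph or multigraph. A configuration is a set
$\omega\subseteq E$ of open edges. Write $\comp(\omega)$ for the number of
components of $(V,\omega)$, and $c(\omega)=|\omega|-|V|+\comp(\omega)$ for its
cyclomatic number. The random-cluster measure is
\begin{equation}\label{eq:pi}
 \pi(\omega)\ \propto\ w^{|\omega|}q^{\comp(\omega)}
 \ \propto\ \hp^{|\omega|}(1-\hp)^{|E|-|\omega|}\,q^{c(\omega)} .
\end{equation}

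Call an edge $e$ \emph{tied} in $\omega$ if its endpoints are connected in
$\omega\setminus\{e\}$. To define the FK dynamics, give each edge an independent
rate-one Poisson clock, and each ring an independent uniform mark $U\in[0,1]$.
When $e$ rings, it is set open if $U\le\hp$, or if $U\le p$ and $e$ is tied.
Otherwise it is set closed. This is the heat-bath chain for $\pi$. We write
$X^\omega_t$ for the chain started from $\omega$, and use the same clocks and
marks for all initial states. This coupling preserves inclusion, because being
tied is an increasing property. Put
\[
 \Delta_G(t)=\max_\omega\|\PP(X_t^\omega\in\cdot)-\pi\|_{\TV}.
\]

\subsection{Random graphs}
For each $n$, let $(d_v)_{v\in[n]}$ be a graphical degree sequence with sum
$2m$, and let $G_n$ be uniform among simple graphs with these degrees. Let $D_n$
be the degree of a uniform vertex. We assume that, for some $\delta\in(0,1]$,
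\begin{equation}\label{eq:degrees}
 D_n\to D\ \text{ in distribution},\qquad \EE D>0,\qquad
 \sup_n\EE D_n^{2+\delta}<\infty .
\end{equation}
Define the offspring variable $\xi$ by $\PP(\xi=k)=(k+1)\PP(D=k+1)/\EE D$, and put
$\nu=\EE\xi$. Then $m/n\to\EE D/2$ and
$\nu_n:=\sum_vd_v(d_v-1)/(2m)\to\nu$. Let $\cT$ be the Galton--Watson tree in which
the root has $D$ children and all other vertices have offspring law $\xi$.

\subsection{Uniqueness thresholds}
The ball $\Lambda_R(v)$ consists of the edges with an endpoint at distance less
than $R$ from $v$. Its boundary is the set of vertices at distance exactly $R$.
The wired measure and the wired dynamics on the ball are obtained by identifying
all boundary vertices. Let $\alpha_R(v)$ be the wired probability that $v$ is
connected to the boundary. For the root of $\cT$, write $\cT_R$ and $\alpha_R$.
The quantity $\alpha_R$ decreases in $R$ and increases in $p$; see \cite{Gri06} or
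the recursion \eqref{eq:recursion} below. Define
\[
 p_u=p_u(q,D)=\sup\{p\in(0,1):\ \alpha_R\to0\text{ almost surely}\}.
\]
For $\nu>1$, define also $p_s=q/(q+\nu-1)$, which solves $\hp\nu=1$, and define
$\preg=\preg(q,\nu)$ by
\begin{equation}\label{eq:preg}
 \frac{\preg}{1-\preg}=\inf_{y>1}\frac{(y-1)(y^\nu+q-1)}{y^\nu-y}.
\end{equation}
This is the threshold denoted $p_u(q,\nu)$ in \cite{BG23}. For integer $\nu$ it is
H\"aggstr\"om's threshold for the $\nu$-ary tree \cite{Hag96}.

The wired measure dominates independent percolation with parameter $\hp$, which
survives on $\cT$ with positive probability if $\hp\nu>1$. Hence $p_u\le p_s$ when
$\nu>1$, and in all cases
\begin{equation}\label{eq:sub}
 p<p_u\quad\Longrightarrow\quad\hp\nu<1 .
\end{equation}

\section{Results}\label{sec:results}

\begin{thm}[Cutoff throughout uniqueness]\label{thm:cutoff}
Assume \eqref{eq:degrees}, and fix $q\ge1$ and $0<p<p_u(q,D)$. For every sequence
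$s_n\to\infty$ with $s_n\le\frac12\log m$,
\[
 \Delta_{G_n}\big(\tfrac12\log m-s_n\big)\to1,\qquad
 \Delta_{G_n}\big(\tfrac12\log m+s_n\big)\to0
\]
in probability.
\end{thm}

\begin{rem}
One unit of time corresponds to $m$ edge updates. By the standard comparison
recalled in \cite[Section 2.3]{BG23}, the discrete-time chain therefore mixes in
$\Theta(n\log n)$ steps. The moment assumption allows every power law
$\PP(D=k)\asymp k^{-\tau}$ with $\tau>3$. For $2<\tau\le3$ we have $\nu=\infty$,
and there is no uniqueness regime.
\end{rem}

\begin{thm}[Location of the threshold]\label{thm:threshold}
Suppose $1<\nu<\infty$.
\begin{enumerate}
\item[(a)] If $1\le q\le2$, then $p_u=p_s$.
\item[(b)] If $q>2$ and $\xi$ is not almost surely constant, then
$\preg<p_u\le p_s$.
\end{enumerate}
\end{thm}

\begin{cor}[Erd\H{o}s--R\'enyi graphs]\label{cor:er}
Fix $\gamma>1$ and $q>2$. There is $p^*>\preg(q,\gamma)$ such that, for every
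$p\in(0,p^*)$, the FK dynamics on $G(n,\gamma/n)$ has cutoff at $\frac12\log n$
with a window of constant order, in the sense of Theorem~\ref{thm:cutoff}. In
particular, it does not slow down at or just above $\preg(q,\gamma)$.
\end{cor}

\section{Discussion and related work}\label{sec:discussion}

\paragraph{\bf Irregular random graphs.}
The closest result is \cite{BG23}. Theorems~\ref{thm:cutoff}
and~\ref{thm:threshold} enlarge its range of $p$, replace its moment condition by
\eqref{eq:degrees}, and determine the mixing time up to an additive constant.
Comparison with wired chains in balls, and the plan of first breaking the
configuration into small clusters, come from \cite{BG21,BG23}. The drift argument
below replaces their joint exploration of the graph and the dynamics. On
$G(n,\gamma/n)$ with $\gamma$ and $q$ sufficiently large, Chen et
al.\ \cite{CGG26} give an almost linear-time Potts sampler at all temperatures.
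That result does not bound the mixing time from a worst-case initial state.

\medskip
\paragraph{\bf Random regular graphs.}
A percolation-based sampler for the uniqueness regime was given in
\cite{BGG20}. For integer $q\ge3$, the FK dynamics is exponentially slow on
$(\preg,p_s)$ \cite{COG23}, so Theorem~\ref{thm:cutoff} cannot be extended past
$p_u$ in general. Recent work proves near-linear mixing above $p_s$
\cite{BGPZa,Li26}, mixing within phases from extremal initial states \cite{GS26},
and fast mixing of the Potts Glauber and Swendsen--Wang chains throughout
uniqueness \cite{BGPZb}. These results concern regular graphs, where $p_u=\preg$.

\medskip
\paragraph{\bf Cutoff and other ingredients.}
Ganguly and Seo \cite{GaSe20} proved cutoff for the FK dynamics on lattice tori
for sufficiently small $p$. Our last step bounds an $L^2$ distance by an
exponential moment of the overlap of two independent copies. That device is due
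to Miller and Peres \cite{MP12} and is central to information percolation
\cite{LS16}. Counting subgraphs through their kernels is classical; see
\cite{HM12} for prescribed degrees. The use of Maclaurin's inequality for long
paths is taken from Janson \cite[Lemma 5.1]{Jan10}. The tree recursion is standard
\cite{Hag96,BG23}, and Theorem~\ref{thm:threshold}(a) is essentially known
\cite{Lyo89,BG23}.

\medskip
\paragraph{\bf Limitations and possible extensions.}
Corollary~\ref{cor:er} refutes the conjectured location of the slowdown. It is
natural to expect that, for $q>2$, the chain on $G(n,\gamma/n)$ is exponentially
slow on $(p_u,p_s)$, but we do not prove this. We also do not treat $p=p_u$ or
identify the cutoff profile. The proof uses the graph only through its local limit
and the cycle bound \eqref{eq:cycles}. That bound fails for preferential
attachment graphs with out-degree at least two, whose early vertices span dense
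subgraphs, so those graphs need a further idea.

\section{Proofs}\label{sec:proofs}

Sections~\ref{sec:graph} and~\ref{sec:robust} concern only the graph and
independent percolation on it. Section~\ref{sec:drift} shows that long cycles
disappear from the chain, and Section~\ref{sec:cutoff} deduces
Theorem~\ref{thm:cutoff}. Section~\ref{sec:tree}, which can be read separately,
proves Theorem~\ref{thm:threshold} and Corollary~\ref{cor:er}.

Until Section~\ref{sec:tree}, the assumptions of Theorem~\ref{thm:cutoff} are in
force. Using \eqref{eq:sub}, fix $r\in(\hp,1)$ with $r\nu<1$. Constants $C$ may
change from line to line but do not depend on $n$, and $n$ is always assumed large.

\subsection{Random graph input}\label{sec:graph}

The configuration model pairs the $2m$ half-edges uniformly. Conditioned on being
simple, it has the law of $G_n$. We use two known facts, both valid under
\eqref{eq:degrees}. First, the probability of being simple is bounded away from
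zero \cite{Jan09}. Second, the configuration model converges locally in
probability to $\cT$ \cite[Theorem 4.1]{Hof24}. Hence, in $G_n$, for every $R$ and
every finite rooted tree $\mathbf t$,
\begin{equation}\label{eq:local}
 \frac1n\#\{v:\Lambda_R(v)\cong\mathbf t\}\to\PP(\cT_R\cong\mathbf t)
\end{equation}
in probability.

For a multigraph $G$ and $k\ge1$, let $\cK_k(G)$ be the set of connected subgraphs
with minimum degree at least two and cyclomatic number $k$. Thus $\cK_1(G)$ is the
set of cycles. Writing $e(H)$ for the number of edges of $H$, put
\[
 W_k(G,r)=\sum_{H\in\cK_k(G)}r^{e(H)} .
\]

\begin{lem}[Weighted cycle counts]\label{lem:counts}
There are $a,\eps_0>0$ such that, with probability tending to one,
\begin{equation}\label{eq:cycles}
 W_1(G_n,r)\le\log n,\qquad
 W_k(G_n,r)\le(k/n)^{ak}\quad\text{for all }2\le k\le\eps_0n .
\end{equation}
\end{lem}

\begin{proof}
It suffices to work in the configuration model. Fix a set $\Sigma$ of $2j$
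half-edges, where $0\le j\le m/2$. Among the vertices that carry no half-edge of
$\Sigma$, at most $m-j$ have degree at least two. Consider ordered lists of $L$
distinct such vertices, with an ordered pair of half-edges chosen at each.
Maclaurin's inequality, applied to the numbers $d_v(d_v-1)$, bounds the number of
these lists by
\[
 \Big(\frac{2m\nu_n}{m-j}\Big)^L\prod_{i=0}^{L-1}(m-j-i),
\]
and there are none if $L>m-j$. Any $j+L$ prescribed disjoint pairs of half-edges
are all present with probability
\[
 \prod_{i=0}^{j+L-1}\frac1{2m-1-2i}\le m^{-j}\prod_{i=0}^{L-1}\frac1{2(m-j-i)-1}.
\]
Since $2u/(2u-1)\le(u+1)/u$ for $u\ge1$, the product of these two bounds is at most
\begin{equation}\label{eq:paths}
 m^{-j}(L+1)\Big(\frac{m\nu_n}{m-j}\Big)^L .
\end{equation}
Taking $j=0$ gives $\EE W_1\le\sum_L(L+1)(r\nu_n)^L=O(1)$. Markov's inequality
proves the first assertion.

Now let $H\in\cK_k$ with $k\ge2$. Suppressing its vertices of degree two leaves a
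multigraph with $j$ edges and $j-k+1\ge1$ vertices, each of degree at least three.
Hence $k\le j\le3k$. The subgraph $H$ is determined by four choices:
\begin{enumerate}
\item[(i)] a set $\Sigma$ of $2j$ half-edges, to which each vertex contributes
either none or at least three;
\item[(ii)] a pairing of $\Sigma$, in $(2j-1)!!\le j^j$ ways;
\item[(iii)] a list of $L$ suppressed vertices, as above;
\item[(iv)] a division of that list among the $j$ pairs, in
$\binom{L+j-1}{j-1}$ ways.
\end{enumerate}
Choose $\eps_0$ so small that $j\le3\eps_0n$ implies $j\le m/2$ and
$rm\nu_n/(m-j)\le\varrho$, for a fixed $\varrho<1$. By \eqref{eq:paths}, the
expected weight for fixed choices in (i) and (ii) is at most
\[
 m^{-j}\sum_{L\ge0}\binom{L+j-1}{j-1}(L+1)\varrho^L\le(C/m)^j .
\]

To count (i), note that $1+\sum_{i\ge3}u^i/i!\le\exp(u^{2+\delta})$ for $u\ge0$.
Indeed, the left side is at most $1+u^3$ if $u\le1$, and at most $e^u$ if $u\ge1$.
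With $z=(j/n)^{1/(2+\delta)}$, the number of sets $\Sigma$ is therefore at most
\[
 z^{-2j}\prod_v\Big(1+\sum_{i\ge3}\binom{d_v}{i}z^i\Big)
 \le z^{-2j}\exp\Big(z^{2+\delta}\sum_vd_v^{2+\delta}\Big)
 \le C^j(n/j)^{2j/(2+\delta)} .
\]
Put $2a=\delta/(2+\delta)$. After decreasing $\eps_0$, we obtain
\[
 \EE W_k\le\sum_{j=k}^{3k}\big(C(j/n)^{2a}\big)^j\le\big(C'(k/n)^{2a}\big)^k,
 \qquad 2\le k\le\eps_0n .
\]
The second assertion thus fails with probability at most
$\sum_{2\le k\le\eps_0n}(C'(k/n)^a)^k$. Once $C'\eps_0^a\le1/2$, this tends to zero
by dominated convergence.
\end{proof}

Every subsequence has a further subsequence along which \eqref{eq:local} and
\eqref{eq:cycles} hold almost surely. To prove Theorem~\ref{thm:cutoff}, we may
therefore assume that $G=G_n$ is a deterministic sequence with both properties.

\subsection{Subcritical percolation with added edges}\label{sec:robust}

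Put $\ell=\lceil\sqrt{\log n}\,\rceil$ and $\zeta_n=(\log n)^{-3}$. Call a cycle of
$G$ \emph{short} if its length is at most $\ell$. By \eqref{eq:cycles}, the number
$J$ of short cycles is at most $r^{-\ell}\log n=n^{o(1)}$.

The short cycles are vertex-disjoint. Otherwise the union of two of them would
belong to $\cK_k(G)$ for some $2\le k\le2\ell$, and \eqref{eq:cycles} would give
$r^{2\ell}\le(2\ell/n)^{2a}$, which is false. Let $F$ be the set of edges in short
cycles, so that $|F|=n^{o(1)}$. Let $\Gamma$ be the multigraph obtained by
contracting each short cycle to a vertex. Its edge set is $E_0=E\setminus F$.

\begin{lem}[Cycle counts after contraction]\label{lem:contract}
For every $r_1\in(0,r)$ and $A\ge1$, there is $\eps\in(0,1)$ such that
\[
 \sum_{1\le k\le2\eps m}A^kW_k(\Gamma,r_1)=o(\zeta_n).
\]
\end{lem}

\begin{proof}
Suppose $H'\in\cK_k(\Gamma)$ contains $i$ contracted vertices. Restoring the
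corresponding cycles gives $H\in\cK_{k+i}(G)$ with $e(H)\le e(H')+i\ell$. The map
$H'\mapsto H$ is injective. If $(k,i)=(1,0)$, then $H$ is a cycle of length greater
than $\ell$. These terms contribute at most $A(r_1/r)^\ell\log n=o(\zeta_n)$.

In all other cases $u=k+i$ satisfies $2\le u\le3\eps m\le\eps_0n$, provided $\eps$
is small. The pair $(k,i)$ then contributes at most $A^ur^{-i\ell}(u/n)^{au}$, and
each $u$ arises from at most $u$ pairs. For $u\le\sqrt n$, the contribution is at
most $(Ar^{-\ell}n^{-a/2})^u\le n^{-au/3}$. For $u>\sqrt n$, we have
$r^{-i\ell}\le r^{-J\ell}\le2^u$. The contribution is then at most
$(2A(3\eps m/n)^a)^u\le2^{-u}$, if $\eps$ is small enough. Summing over $u$ gives
$O(n^{-a/2})$.
\end{proof}

For $\omega\subseteq E_0$, regarded as a configuration on $\Gamma$, let $N(\omega)$
be the number of tied edges and $b(\omega)$ the number of closed tied edges. Define
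the \emph{excess}
\[
 \exc(\omega)=c(\omega)+b(\omega).
\]
This is the cyclomatic number of the set of all edges of $\Gamma$ whose endpoints
lie in a common cluster of $\omega$. In particular, it is increasing in $\omega$
and at most $m$.

\begin{lem}[Added edges create few cycles]\label{lem:robust}
Let $B$ contain each edge of $E_0$ independently with a fixed probability $r_0<r$.
For every $\eta\in(0,1)$ there is $\eps>0$ such that
\[
 \EE\max_{Z\subseteq E_0,\ |Z|\le\eps m}\big(\exc(B\cup Z)-\eta|Z|\big)\le\zeta_n .
\]
\end{lem}

\begin{proof}
Fix $r_1\in(r_0,r)$, and put $\theta=r_1-r_0$ and $\lambda=1+1/\eta$. Take $\eps$
from Lemma~\ref{lem:contract} with $A=2\theta^{-\lambda}$.

Let $|Z|\le\eps m$. For a cluster $Q$ of $B\cup Z$, let $x_Q$ be the cyclomatic
number of the subgraph of $\Gamma$ induced by its vertices, and let $z_Q$ be the
number of edges of $Z$ in $Q$. Call $Q$ bad if $x_Q>\eta z_Q$. Then
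\[
 \exc(B\cup Z)-\eta|Z|=\sum_Q(x_Q-\eta z_Q)\le\sum_{Q\text{ bad}}x_Q .
\]
For bad $Q$, put $k=\min\{x_Q,\lceil\eps m\rceil\}\ge1$. Whichever term attains the
minimum, $z_Q\le k/\eta$ and $x_Q\le k/\eps$. Take a spanning tree of $Q$ inside
$B\cup Z$, add $k$ further edges of the induced subgraph, and repeatedly delete
leaves. The result is some $H\in\cK_k(\Gamma)$ with at most $z_Q+k\le\lambda k$
edges outside $B$. Distinct clusters give disjoint subgraphs. Hence the maximum in
the statement is at most
\[
 \frac1\eps\sum_{1\le k\le2\eps m}k\cdot
 \#\{H\in\cK_k(\Gamma):|H\setminus B|\le\lambda k\},
\]
which does not involve $Z$. For fixed $H$, Markov's inequality gives
\[
 \PP(|H\setminus B|\le\lambda k)
 \le\theta^{-\lambda k}\big(r_0+\theta(1-r_0)\big)^{e(H)}
 \le\theta^{-\lambda k}r_1^{e(H)} .
\]
Take expectations, use $k\le2^k$, and apply Lemma~\ref{lem:contract}.
\end{proof}

\subsection{Disappearance of long cycles}\label{sec:drift}

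Let $\bar X_t$ be the FK dynamics on $\Gamma$, started with all edges open and
driven by the clocks of $E_0$. Equivalently, run the chain on $G$ from the full
configuration and keep $F$ open forever. By monotonicity, for all $\omega$ and $t$,
\begin{equation}\label{eq:dom}
 X_t^\omega\setminus F\subseteq\bar X_t,\qquad
 \text{and each $e\in E_0$ tied in $X^\omega_t$ is tied in $\bar X_t$.}
\end{equation}
Put $x(t)=\EE\exc(\bar X_t)$. Restarting from the full configuration can only
increase the chain, so $x$ is nonincreasing. Call a ring of $e\in E_0$ at time $u$
\emph{tied} if $e$ is tied in $\bar X_{u-}$. The expected number of tied rings in
$(s,t]$ is $\int_s^t\EE N(\bar X_u)\,du$.

\begin{lem}[Drift of the cyclomatic number]\label{lem:drift}
For $0\le s\le t$,
\[
 \int_s^t\EE N(\bar X_u)\,du\le\frac{1+t-s}{1-p}\,x(s).
\]
\end{lem}

\begin{proof}
Changing an untied edge leaves $c$ unchanged. Each of the $b$ closed tied edges
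opens at rate $p$, which raises $c$ by one. Each of the $N-b$ open tied edges
closes at rate $1-p$, which lowers $c$ by one. The generator $\mathcal L$ thus
satisfies
\[
 \mathcal Lc=pb-(1-p)(N-b)=b-(1-p)N .
\]
Integrating gives
\[
 (1-p)\int_s^t\EE N(\bar X_u)\,du
 =\EE c(\bar X_s)-\EE c(\bar X_t)+\int_s^t\EE b(\bar X_u)\,du .
\]
Both $b$ and $c$ lie between $0$ and $\exc$, and $x$ is nonincreasing.
\end{proof}

Fix $S\ge1$ so large that $r_0:=\hp+e^{-S}(1-\hp)<r$. For $t\ge S$, let $Z_t$ be
the set of edges with a tied ring in $(t-S,t]$. The next lemma is the only place
where tree uniqueness is needed beyond \eqref{eq:sub}.

\begin{lem}[Burn-in]\label{lem:burn}
For every $\eps>0$ there is a constant $T\ge S$ such that
$\PP(|Z_t|>\eps m)\le m^{-2}$ for all $t\ge T$.
\end{lem}

\begin{proof}
Since $p<p_u$, dominated convergence lets us choose $R\ge2$ and then $M$ with
\[
 \frac2{\EE D}\Big(\EE[D;\,e(\cT_R)>M]+S\,\EE[D\alpha_R]\Big)<\frac\eps4 .
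\]
A given edge lies in at most $2(M+1)^R$ balls $\Lambda_R(v)$ having at most $M$
edges. Indeed, $v$ must be reachable from one of its endpoints by a path of length
less than $R$ whose vertices all have degree at most $M$.

Call $v$ good if $\Lambda_R(v)$ is a tree with at most $M$ edges, none of them in
$F$. By the preceding count, the last requirement excludes only $O(|F|)=o(n)$
vertices, each of degree at most $M$. Thus \eqref{eq:local} gives
\begin{equation}\label{eq:good}
 \sum_{v\text{ not good}}d_v+S\sum_{v\text{ good}}d_v\alpha_R(v)\le\frac{\eps m}4 .
\end{equation}

For good $v$, run the wired dynamics $(X^{(v)}_u)_{u\ge t-T}$ on $\Lambda_R(v)$,
starting with all edges open and using the same clocks. An open path can leave and
re-enter the ball only through its boundary, so $X^{(v)}$ dominates $\bar X$ on the
ball. There are finitely many possible shapes for the ball. We may therefore choose
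$T$ so that, for all good $v$ and $u\in[t-S,t]$, the probability that $v$ is
connected to the boundary in $X_u^{(v)}$ is at most $\alpha_R(v)+\eps/(8S)$.

Assign to each $e\in E_0$ one of its endpoints $v(e)$ in $G$. If $v(e)$ is good,
let $I_e$ be the indicator that, just before some ring of $e$ in $(t-S,t]$, the
vertex $v(e)$ is connected to the boundary in $X^{(v(e))}$. Then
$\EE I_e\le S\alpha_R(v(e))+\eps/8$. Since the ball is a tree, any path that makes
$e$ tied must reach the boundary. Hence
\[
 |Z_t|\le\sum_{v\text{ not good}}d_v+\sum_{e:\,v(e)\text{ good}}I_e .
\]
By \eqref{eq:good}, the right side has mean at most $3\eps m/8$. Changing the clock
and marks of one edge changes it by at most $2M(M+1)^R$. The bounded differences
inequality \cite{McD89} now gives a probability exponentially small in $m$,
uniformly in $t$.
\end{proof}

\begin{prop}[Decay of the excess]\label{prop:decay}
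For all $t\ge0$, we have $x(t)\le Cme^{-6t}+4\zeta_n$.
\end{prop}

\begin{proof}
Choose $\eta\in(0,1)$ with $\eta(1+S)/(1-p)\le e^{-6S}$. Take $\eps$ from
Lemma~\ref{lem:robust} and then $T$ from Lemma~\ref{lem:burn}. For $t\ge T$, let
$B_t$ consist of the edges of $E_0$ that either have no ring in $(t-S,t]$, or whose
last ring in that interval has mark at most $\hp$. This is independent percolation
with parameter $r_0$, and the update rule gives
\[
 \bar X_t\subseteq B_t\cup Z_t .
\]
The sets $B_t$ and $Z_t$ are dependent, but Lemma~\ref{lem:robust} is uniform over
the added set. Together with Lemmas~\ref{lem:burn} and~\ref{lem:drift}, it yields
\[
 x(t)\le\eta\,\EE|Z_t|+\zeta_n+m\,\PP(|Z_t|>\eps m)\le e^{-6S}x(t-S)+2\zeta_n .
\]
Iterating, and using $x\le m$, gives $x(t)\le me^{-6(t-T)}+4\zeta_n$ for all
$t\ge0$.
\end{proof}

Put $t_0=\frac15\log m$. We record two consequences of
Proposition~\ref{prop:decay} and Lemma~\ref{lem:drift}. First, $x(t_0)\le5\zeta_n$,
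so
\begin{equation}\label{eq:late}
 \EE c(\bar X_{t_0})+\int_{t_0}^{t_0+\log m}\EE N(\bar X_u)\,du
 =O(\zeta_n\log n)=o(1).
\end{equation}
Second, summing over unit intervals,
\begin{equation}\label{eq:early}
 \EE\int_0^{t_0}e^{2u}N(\bar X_u)\,du\le C\sum_{0\le i\le t_0}e^{2i}x(i)\le Cm .
\end{equation}

\subsection{Proof of Theorem~\ref{thm:cutoff}}\label{sec:cutoff}

Define a \emph{reference chain} on $G$, using the same clocks, as follows. Each
edge of $E_0$ is resampled with probability $\hp$, and each short cycle $\sigma$
runs its own FK dynamics. These parts evolve independently. The stationary law is
$\rho=\rho_0\otimes\bigotimes_\sigma\pi_\sigma$, where $\rho_0$ is independent
$\hp$-percolation on $E_0$ and $\pi_\sigma$ is the random-cluster measure on
$\sigma$.

\begin{lem}[Agreement with the reference chain]\label{lem:agree}
With probability $1-o(1)$, for every $\omega$, the chain $X^\omega$ agrees on
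$[t_0,t_0+\log m]$ with the reference chain started from $X^\omega_{t_0}$.
\end{lem}

\begin{proof}
By \eqref{eq:late}, with probability $1-o(1)$, the configuration $\bar X_{t_0}$ is
a forest in $\Gamma$ and the interval contains no tied ring. Only a tied ring can
create a cycle, so $\bar X$ then remains a forest. On this event, \eqref{eq:dom}
shows that every update in $E_0$ follows the reference rule.

Let $e$ belong to a short cycle $\sigma$, and suppose it is tied in $X_u^\omega$
through a path not contained in $\sigma$. This path and $e$ form a cycle
$\sigma'\ne\sigma$. The short cycles are disjoint, so $\sigma'\setminus F$ is
nonempty. It is contained in $\bar X_u$ and has all degrees even in $\Gamma$. This
is impossible in a forest. Thus updates in $F$ also follow the reference rule.
\end{proof}

The short cycles mix quickly. By \eqref{eq:pi}, the density of $\pi_\sigma$ with
respect to $\hp$-percolation varies by a factor of at most $q$. The heat-bath
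Dirichlet form is $\sum_e\inf_{f_e}\EE(f-f_e)^2$, where $f_e$ ranges over functions
not depending on $e$, and the product chain has spectral gap one. Comparing
variances and Dirichlet forms shows that the chain on $\sigma$ has gap at least
$1/q$. All atoms of $\pi_\sigma$ are at least $C^{-\ell}$. After time
$u\ge\frac14\log m$, the short cycles are therefore jointly within total variation
distance
\begin{equation}\label{eq:short}
 JC^\ell e^{-u/q}=o(1)
\end{equation}
of equilibrium, from any initial state.

\medskip
\paragraph{\bf Upper bound.}
Write $s=s_n$ and $t=\frac12\log m+s\le\log m$. Fix $\omega$ and write
$X=X^\omega$. All estimates below are uniform in $\omega$. By \eqref{eq:early}, the
event
\[
 \cG=\Big\{\int_0^{t_0}e^{2u}N(\bar X_u)\,du\le e^sm\Big\}
\]
has probability $1-o(1)$. Draw $X_{t_0}$ conditionally on $\cG$, run the reference
chain until time $t$, and let $\mu$ be the resulting law on $E_0$. By
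Lemma~\ref{lem:agree} and \eqref{eq:short}, the law of $X_t$ is within $o(1)$ of
$\mu\otimes\bigotimes_\sigma\pi_\sigma$. We show that $\mu$ is close to $\rho_0$.

Let $(X',\bar X',\cG')$ be an independent copy of $(X,\bar X,\cG)$. Put
\[
 \chi_e(\omega)=\frac{\mathbf 1\{e\in\omega\}-\hp}{\sqrt{\hp(1-\hp)}},\qquad
 Q_u=\sum_{e\in E_0}\chi_e(X_u)\chi_e(X'_u),\qquad
 \theta_u=e^{-2(t-u)} .
\]
In the reference chain, an edge $e\in E_0$ has transition density
$1+e^{-u}\chi_e(\omega)\chi_e(\omega')$ over time $u$, relative to its stationary
law. Hence
\begin{equation}\label{eq:l2}
\begin{aligned}
 \Big\|\frac{d\mu}{d\rho_0}\Big\|_{L^2(\rho_0)}^2
 &=\EE\Big[\prod_{e\in E_0}\big(1+\theta_{t_0}\chi_e(X_{t_0})\chi_e(X'_{t_0})\big)
 \,\Big|\,\cG\cap\cG'\Big]\\
 &\le\EE\big[e^{\theta_{t_0}Q_{t_0}}\mid\cG\cap\cG'\big],
\end{aligned}
\end{equation}
where the inequality uses that all factors are nonnegative.

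After a ring of $e$, the conditional mean of $\chi_e$ is zero if $e$ is untied, and
is bounded otherwise. Put $N_u=N(\bar X_u)+N(\bar X'_u)$. By \eqref{eq:dom}, the
drift of $Q_u$ is at most $-2Q_u+CN_u$. Its jumps are bounded and occur at total
rate at most $2m$. Since $\frac{d}{du}\theta_u=2\theta_u$, and
$e^z-1\le z+Cz^2$ for bounded $z$, the process
\[
 \exp\Big(\theta_uQ_u-C\int_0^u\big(\theta_vN_v+m\theta_v^2\big)\,dv\Big),
 \qquad0\le u\le t_0,
\]
is a supermartingale. We have $\theta_0Q_0\le Cme^{-2t}=Ce^{-2s}$. Also
$\theta_{t_0}\le m^{-3/5}$, so $\int_0^{t_0}m\theta_v^2\,dv\le m^{-1/5}$. On
$\cG\cap\cG'$,
\[
 \int_0^{t_0}\theta_vN_v\,dv\le2e^sme^{-2t}=2e^{-s}.
\]
It follows that $\EE[e^{\theta_{t_0}Q_{t_0}};\cG\cap\cG']\le1+o(1)$. By
\eqref{eq:l2} and Cauchy--Schwarz, $\|\mu-\rho_0\|_{\TV}\to0$. We have proved that
\[
 \max_\omega\|\PP(X_t^\omega\in\cdot)-\rho\|_{\TV}\to0 .
\]
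Averaging over $\omega\sim\pi$ gives
\begin{equation}\label{eq:pirho}
 \|\pi-\rho\|_{\TV}\to0 ,
\end{equation}
and the triangle inequality gives $\Delta_G(t)\to0$.

\medskip
\paragraph{\bf Lower bound.}
Let $X^\pi$ be a stationary chain driven by the same clocks. Consider the rings of
edges $e\in E_0$ at which $e$ is tied in $X^\pi$. By stationarity, their expected
number in $[0,\log m]$ equals that in $[t_0,t_0+\log m]$. This is $o(1)$ by
\eqref{eq:dom} and \eqref{eq:late}. Since $X^\varnothing\subseteq X^\pi$, with
probability $1-o(1)$ all updates of $X^\varnothing$ on $E_0$ before time $\log m$
follow the reference rule.

At $t=\frac12\log m-s_n$, the law of $|X_t^\varnothing\cap E_0|$ is therefore
within $o(1)$ of $\mathrm{Bin}(|E_0|,\hp(1-e^{-t}))$. By \eqref{eq:pirho}, the same
count under $\pi$ is within $o(1)$ of $\mathrm{Bin}(|E_0|,\hp)$. The two binomial
means differ by $(\hp+o(1))e^{s_n}\sqrt m$, and both variances are at most $m$.
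Chebyshev's inequality gives $\Delta_G(t)\to1$. \qed

\subsection{Proof of Theorem~\ref{thm:threshold} and Corollary~\ref{cor:er}}
\label{sec:tree}

We first recall the recursion on a tree with wired boundary at depth $R$. Give a
configuration on the subtree of $v$ the weight $w$ per open edge and $q$ per
cluster that misses the boundary. Let $Z_v^1$ and $Z_v^0$ be the total weights of
configurations in which $v$ is, respectively is not, connected to the boundary. Put
$U_v=Z_v^1+Z_v^0/q$ and $V_v=Z_v^0/q$. Summing over the state of the edge to each
child $u$ gives
\[
 U_v=\prod_u\big((1+w)U_u+(q-1)V_u\big),\qquad
 V_v=\prod_u\big(U_u+(q-1+w)V_u\big).
\]
Thus $h_v=\log(U_v/V_v)$ is infinite on the boundary and satisfies
\begin{equation}\label{eq:recursion}
 h_v=\sum_ug(h_u),\qquad g(h)=\log\frac{(1+w)e^h+q-1}{e^h+q-1+w}.
\end{equation}
The connection probability at the root is $(e^h-1)/(e^h+q-1)$, evaluated at the
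root value of $h$. The function $g$ increases in $h$ and in $p$, and
$0\le g(h)\le\min\{h,\log(1+w)\}$.

Let $Y_R$ be the root value for a Galton--Watson tree with offspring law $\xi$ at
every vertex. Then $Y_R$ decreases to an integrable limit $Y$, and
\begin{equation}\label{eq:fixed}
 Y\overset{d}{=}\sum_{i=1}^\xi g(Y^{(i)}),\qquad \EE Y=\nu\,\EE g(Y),
\end{equation}
where the $Y^{(i)}$ are copies of $Y$, independent of each other and of $\xi$.
Moreover, $\alpha_R\to0$ almost surely if and only if $Y=0$ almost surely. Put
$\kappa=\sup_{h>0}g(h)/h$. By \eqref{eq:fixed}, $\nu\kappa<1$ implies $Y=0$.

With $y=e^h$, differentiation gives
\begin{equation}\label{eq:gprime}
 g'(h)=\frac{w(q+w)}{(1+w)y+(q-1)(q-1+w)y^{-1}+(1+w)(q-1+w)+q-1}.
\end{equation}
In particular, $g'(0)=\hp$. The denominator is smallest when
$y^2=(q-1)(q-1+w)/(1+w)$.

\begin{proof}[Proof of Theorem~\ref{thm:threshold}]
We already know that $p_u\le p_s$. If $q\le2$, the denominator in
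\eqref{eq:gprime} increases for $y\ge1$. Then $g$ is concave and $\kappa=\hp$, so
$Y=0$ for $p<p_s$. This proves (a).

Let $q>2$. Now $g$ is strictly convex on an initial interval and strictly concave
afterwards. The function $hg'(h)-g(h)$ has derivative $hg''(h)$, so it increases
from zero and then decreases to a negative limit. Hence $g(h)/h$ has a unique
maximizer $h_*\in(0,\infty)$. Its limits at zero and infinity are $\hp<\kappa$
and $0$. By \eqref{eq:gprime}, $g(h)/h$ is continuous in $p$, uniformly over $h>0$.
Substituting $h=\nu\log y$ shows that $\nu g(h)\le h$ is equivalent to
\[
 w(y^\nu-y)\le(y-1)(y^\nu+q-1).
\]
Comparing with \eqref{eq:preg}, we find that $\nu\kappa=1$ at $p=\preg$. From now
on, $h_*$ denotes the maximizer at this value of $p$.

We claim that $Y=0$ at $p=\preg$. There $\nu g(h)\le h$, with equality only at $0$
and $h_*$. Thus \eqref{eq:fixed} forces $Y\in\{0,h_*\}$. Writing $z=\PP(Y=h_*)$, we
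get $Y\overset d=(h_*/\nu)\,\mathrm{Bin}(\xi,z)$. If $0<z<1$, the right side equals
$h_*/\nu\notin\{0,h_*\}$ with positive probability. If $z=1$, then $\xi=\nu$ almost
surely. Both cases are excluded, so $z=0$.

It remains to pass to slightly larger $p$. Since $\EE Y=\inf_{R\ge1}\EE Y_R$ is an
infimum of continuous functions of $p$, we have $\EE Y\to0$ as $p\downarrow\preg$.
Fix $k\ge1$ with $\PP(\xi=k)>0$. Since $g(h_*)=h_*/\nu<h_*$ at $\preg$, we can
choose a small $\tau\in(0,h_*)$ with the following property. For $p$ near $\preg$,
if $y_1\in I:=[h_*-\tau,h_*+\tau]$ and $0\le y_2,\dots,y_k\le\tau$, then
\[
 \frac{h_*}{2\nu}\le\sum_{i=1}^kg(y_i)<h_*-\tau .
\]
By \eqref{eq:fixed},
\[
 \PP\Big(\frac{h_*}{2\nu}\le Y<h_*-\tau\Big)
 \ge\PP(\xi=k)\,\PP(Y\in I)\,\PP(Y\le\tau)^{k-1}.
\]
As $\PP(Y\le\tau)\to1$, there is a constant $C_0$ such that, for all $p$ slightly
above $\preg$,
\[
 \EE[Y;Y\in I]\le C_0\,\EE[Y;Y\notin I].
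\]
By uniform continuity in $p$, as $p\downarrow\preg$ we have
$\nu g(h)\le(1+o(1))h$ on $I$, and $\nu g(h)\le(1-c_0)h$ off $I$, for a fixed
$c_0>0$. Therefore
\[
 0=\EE[\nu g(Y)-Y]\le\big(o(1)-c_0\big)\,\EE[Y;Y\notin I].
\]
For $p$ close enough to $\preg$, this forces $\EE[Y;Y\notin I]=0$. Then
$\EE[Y;Y\in I]=0$ as well, so $Y=0$. Hence $p_u>\preg$, proving (b).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:er}]
Conditionally on its degrees, $G(n,\gamma/n)$ is uniform among simple graphs with
those degrees. Its empirical degree distribution and third degree moment converge
in probability to those of $D\sim\mathrm{Poisson}(\gamma)$. Thus every subsequence
has a further subsequence along which \eqref{eq:degrees} holds almost surely.
Applying Theorem~\ref{thm:cutoff} conditionally on the degrees gives cutoff for all
$p<p^*:=p_u(q,D)$, at time $\frac12\log m=\frac12\log n+O_{\PP}(1)$. Here $\xi$ is
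also Poisson with mean $\gamma$, so $p^*>\preg(q,\gamma)$ by
Theorem~\ref{thm:threshold}(b).
\end{proof}

\end{document}
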